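\documentclass[fontsize=12pt,parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\def\B{\mathcal B}
\def\I{\mathcal I}
\def\ZZ{\mathcal Z}
\def\EE{\mathcal E}
\def\FF{\mathscr F}
\def\P{\mathbb P}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title{Minimal random attractors as zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
  Crauel and Scheutzow proved that a random dynamical system has a
  smallest pullback attractor for an arbitrary family of sets, provided
  some compact random set attracts the family, and that the same holds
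  for weak attractors. We give one short proof of both theorems. The
  attractor is obtained as the zero set of the random continuous
  functions which decay along the family. A single compactness lemma
  yields attraction and measurability, and invariance follows by
  shifting time.
\end{abstract}

\section{Introduction}

A deterministic dynamical system can have many attractors for a given
family~$\B$ of subsets of its state space. If it has one at all, then
it has a smallest one, namely the closure of the union of the
$\omega$-limit sets of the members of~$\B$.

For a random dynamical system this recipe fails. Each $B\in\B$ comes
with its own exceptional null set, and for uncountable~$\B$ the union of
the limit sets can be much too large, see~\cite[Section~6]{CS}.
Crauel~\cite{crauel01} obtained a minimal pullback attractor under a
separability condition on~$\B$. Crauel and
Scheutzow~\cite[Theorems~13 and~23]{CS} then settled the general case,
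for pullback and for weak attractors, without even requiring the members
of~$\B$ to be measurable. Theirs is the only proof in this generality
that we know of. It uses locally finite closed covers of the state space
to construct a closed random hull of each limit set, then forms an
essential union of these hulls, and carries invariance through both
operations. Weak attractors require a further construction in five
steps.

The purpose of this note is to give a simpler proof of both theorems.
We consider the class~$\I$ of random continuous functions which tend to
zero along the images of every $B\in\B$, and we show that~$\I$ consists
precisely of the functions vanishing on a certain compact random
set~$A$. Inserting distance functions into this statement shows that~$A$
is attracting, minimal and strictly invariant. No limit sets, covers or
hulls occur, and passing from pullback to weak attractors changes one
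estimate.

The description of attraction by decaying functions comes from the
Koopman theory of deterministic systems. It goes back to Mauroy and
Mezi\'c~\cite{MM}. K\"uhner~\cite{kuehner} used ideals of continuous
functions to obtain minimal attractors of semiflows on compact spaces;
see also Farkas and Kreidler~\cite{FK} for non-compact spaces. We reduce
to countably many functions by the classical exhaustion argument behind
the essential supremum, versions of which are applied to random sets
in~\cite[Proposition~19]{CS} and~\cite[Section~2]{LM}. Invariance is
deduced from minimality also in Step~5 of the proof
of~\cite[Theorem~23]{CS}. Finally, Lemma~\ref{key} is a form of the
familiar penalty estimate used, for instance, in proofs of Korovkin's
theorem. Our contribution is to combine these ideas so that no
measurability of the members of~$\B$ or of their limit sets is ever
needed.

\section{Notation and Preliminaries}

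The setting is that of~\cite{CS}. Let~$E$ be a Polish space with
metric~$d$, Borel $\sigma$-algebra~$\EE$ and countable base
$U_1,U_2,\ldots$ of open sets. For $x\in E$ and $F,G\subset E$ put
$d(x,G)=\inf_{y\in G}d(x,y)$ and $d(F,G)=\sup_{x\in F}d(x,G)$.
Truncating all distances at~$1$ affects none of the notions below. We
therefore assume $d\le1$, with the conventions $d(x,\emptyset)=1$ and
$\sup\emptyset=0$.

Let $(\Omega,\FF,\P)$ be a probability space, not necessarily complete,
and let $(\vartheta_t)$ be a measurable group of $\P$-preserving maps
of~$\Omega$, indexed by~$\Z$ or~$\R$. Let~$\T$ be~$\N_0$ or
$[0,\infty)$, contained in this index set. The times~$s$ and~$t$ always
belong to~$\T$; negative times of a two-sided system play no role.

\begin{defn}
  A \emph{random dynamical system (RDS)} is a measurable map
  $\T\times E\times\Omega\to E$,
  $(t,x,\omega)\mapsto\varphi(t,\omega)x$, such that every
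  $\varphi(t,\omega)$ is continuous, $\varphi(0,\omega)=\mathrm{id}$,
  and
  $\varphi(t+s,\omega)=\varphi(s,\vartheta_t\omega)\circ\varphi(t,\omega)$.
\end{defn}

These properties are required for all~$\omega$, which is the standing
convention of~\cite[Remarks~2\,(iii)]{CS}. The skew product
$\Theta_t(x,\omega)=(\varphi(t,\omega)x,\vartheta_t\omega)$ thus
satisfies $\Theta_s\circ\Theta_t=\Theta_{t+s}$. The sections of a set
$C\subset E\times\Omega$ are $C(\omega)=\{x:(x,\omega)\in C\}$, and
those of its image under~$\Theta_t$ are
\[
  (\Theta_tC)(\omega)
  =\varphi(t,\vartheta_{-t}\omega)\,C(\vartheta_{-t}\omega).
\]
A statement holds \emph{almost surely} (a.s.) if it holds on a
measurable set of full measure. An a.s.\ inclusion between subsets of
$E\times\Omega$ refers to their sections.

\begin{defn}
  A \emph{test function} is a map $g:E\times\Omega\to[0,1]$ which is
  continuous in~$x$ and measurable in~$\omega$. For an arbitrary set
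  $C\subset E\times\Omega$ we write
  \[
    g[C](\omega)=\sup_{x\in C(\omega)}g(x,\omega),\qquad
    d_C(x,\omega)=d(x,C(\omega)).
  \]
  A \emph{random set} is an element of $\EE\otimes\FF$. We call~$C$ a
  \emph{compact random set} if all its sections are compact (possibly
  empty) and~$d_C$ is a test function.
\end{defn}

The function $g[C]$ need not be measurable. A test function~$g$ is
jointly measurable, being the limit of $g(p_n(x),\omega)$, where
$p_n(x)$ is the first member of a fixed dense sequence within
distance~$1/n$ of~$x$. Hence a compact random set $C=\{d_C=0\}$ is a
random set. Also $g\circ\Theta_s$ is a test function, and by definition
\begin{equation}\label{dual}
  (g\circ\Theta_s)[C]=g[\Theta_sC]\circ\vartheta_s .
\end{equation}
If~$C$ has closed sections, then $d_C[C']=0$ a.s.\ means that
$C'\subset C$ a.s.

Since~$E$ is separable, $d_C$ is a test function if and only if all the
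sets $\{\omega:C(\omega)\cap U_k\ne\emptyset\}$ belong to~$\FF$. We
define the \emph{size} of a compact random set by
\[
  \lambda(C)=\sum_{k=1}^\infty2^{-k}\,
  \P\{\omega:C(\omega)\cap U_k\ne\emptyset\}\in[0,1].
\]
A closed subset of~$E$ is determined by the sets~$U_k$ which it meets.
Therefore
\begin{equation}\label{size}
  C\subset C'\text{ a.s.\ implies }\lambda(C)\le\lambda(C'),
  \text{ with equality only if }C=C'\text{ a.s.}
\end{equation}

\begin{defn}\label{attr}
  Let~$\B$ be a family of subsets of $E\times\Omega$. A set
  $C\subset E\times\Omega$ \emph{pullback attracts}~$\B$ if, for every
  $B\in\B$,
  \[
    d_C[\Theta_tB](\omega)
    =d\bigl(\varphi(t,\vartheta_{-t}\omega)B(\vartheta_{-t}\omega),
    C(\omega)\bigr)\longrightarrow0\qquad(t\to\infty)
  \]
  almost surely. It \emph{weakly attracts}~$\B$ if the convergence holds
  in outer probability. A \emph{pullback (weak) attractor} for~$\B$ is a
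  compact random set~$A$ which pullback (weakly) attracts~$\B$ and is
  \emph{strictly invariant}, i.e.\
  $\varphi(s,\omega)A(\omega)=A(\vartheta_s\omega)$ a.s.\ for every~$s$.
  It is \emph{minimal} if it is a.s.\ contained in every pullback (weak)
  attractor for~$\B$.
\end{defn}

Each~$\vartheta_t$ preserves the outer measure~$\P^*$. So weak attraction
is equivalent to the usual requirement that
$d(\varphi(t,\omega)B(\omega),C(\vartheta_t\omega))\to0$ in outer
probability. Likewise, strict invariance means that $\Theta_sA=A$ a.s.\
for every~$s$.

\begin{rem}\label{version}
  A random set~$K$ with a.s.\ compact sections is a.s.\ equal to a
  compact random set. Indeed, the projection
  theorem~\cite[III.44]{DM} says that the projection onto~$\Omega$ of a
  set in $\EE\otimes\FF$ lies in the $\P$-completion of~$\FF$. Hence
  there is a null set $N\in\FF$ outside of which $K(\omega)$ is compact
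  and each of the countably many sets
  $\{\omega:K(\omega)\cap U_k\ne\emptyset\}$ agrees with an element
  of~$\FF$. Then $K\setminus(E\times N)$ is a compact random set. Such a
  modification affects neither kind of attraction.
\end{rem}

\section{The minimal pullback attractor}\label{pull}

\begin{thm}[{Crauel and Scheutzow~\cite[Theorem~13]{CS}}]\label{main}
  Let~$\varphi$ be an RDS and~$\B$ any family of subsets of
  $E\times\Omega$. Suppose that some random set~$K$ with a.s.\ compact
  sections pullback attracts~$\B$. Then:
  \begin{enumerate}[(i)]
  \item There is a pullback attractor~$A$ for~$\B$ which is a.s.\
    contained in every such set~$K$. In particular, $A$ is minimal.
  \item There is a countable family $\B_0\subset\B$ for which~$A$ is
    the minimal pullback attractor as well.
  \end{enumerate}
\end{thm}

Any pullback attractor for~$\B$ can serve as~$K$, so a minimal one exists
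whenever there is one at all. By Remark~\ref{version} we need only
consider compact random sets~$K$, both in the hypothesis and in~(i).

We start with the compactness lemma.

\begin{lemma}\label{key}
  Let~$K$ be a compact random set, let $f_1=d_K,f_2,f_3,\ldots$ be test
  functions, and put $Z=\bigcap_i\{f_i=0\}$. For every test
  function~$g$, the functions
  \[
    r_n(\omega)=\sup_{x\in E}
    \bigl(g-n(f_1+\dots+f_n)\bigr)^+(x,\omega)
  \]
  are measurable and decrease pointwise to~$g[Z]$. Moreover, $Z$ and all
  its images $\Theta_sZ$ are compact random sets.
\end{lemma}

\begin{proof}
  The supremum may be taken over a countable dense set, so~$r_n$ is
  measurable. Clearly $r_n\ge r_{n+1}\ge g[Z]\ge0$. Fix~$\omega$, drop
  it from the notation, and suppose that $\lim_nr_n>a>g[Z]$. Choose
  $x_n\in E$ with $g(x_n)>a+n(f_1+\dots+f_n)(x_n)$. Then
  $f_i(x_n)<1/n$ for $i\le n$. In particular $d(x_n,K)\to0$, so a
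  subsequence of $(x_n)$ converges to some point~$x$. By continuity
  $x\in Z$ and $g(x)\ge a$, a contradiction.

  Thus $g[Z]$ is measurable for every test function~$g$. Taking
  $g(x,\omega)=1-d(y,\varphi(s,\omega)x)$ with $y\in E$, we see that
  $d_{\Theta_sZ}(y,\cdot)=1-g[Z]\circ\vartheta_{-s}$ is measurable. The
  sections of $\Theta_sZ$ are compact, being continuous images of closed
  subsets of sections of~$K$. The case $s=0$ gives the claim for~$Z$.
\end{proof}

Call a family $(Y_t)_{t\in\T}$ of arbitrary functions $\Omega\to[0,1]$
\emph{null} if $Y_t\to0$ a.s.\ as $t\to\infty$. We shall use two
properties of this notion.
\begin{itemize}
\item[(N1)] If $(Y^1_t),(Y^2_t),\ldots$ are null, $r_n$ are random
  variables with $r_n\to0$ a.s., and
  $Y_t\le n(Y^1_t+\dots+Y^n_t)+r_n$ for all~$n$ and~$t$, then $(Y_t)$ is
  null.
\item[(N2)] For fixed~$s$, the family $(Y_t)$ is null if and only if
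  $(Y_{t+s}\circ\vartheta_s)$ is null.
\end{itemize}
The first holds because $\limsup_tY_t\le\inf_nr_n=0$ a.s., the second
because $\vartheta_s$ and $\vartheta_{-s}$ preserve~$\P$. Define
\[
  \I=\bigl\{\text{test functions }g:\
  (g[\Theta_tB])_{t\in\T}\text{ is null for every }B\in\B\bigr\}.
\]
Then a compact random set~$C$ attracts~$\B$ if and only if $d_C\in\I$.

\begin{prop}\label{zero}
  If a compact random set~$K$ attracts~$\B$, then there is a compact
  random set~$A$ such that, for every test function~$g$,
  \begin{equation}\label{char}
    g\in\I\quad\Longleftrightarrow\quad g[A]=0\ \text{ a.s.}
  \end{equation}
  All images $\Theta_sA$ are compact random sets, too.
\end{prop}

\begin{proof}
  Let~$\ZZ$ be the class of all sets $\bigcap_i\{f_i=0\}$, where
  $f_1=d_K,f_2,f_3,\ldots$ is a sequence in~$\I$. This class
  contains~$K$ and is closed under countable intersections. By
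  Lemma~\ref{key}, its members and their images are compact random sets.
  Intersecting a minimizing sequence for~$\lambda$, we obtain a set
  $A=\bigcap_i\{f_i=0\}$ of least size in~$\ZZ$.

  If $g\in\I$, then the subset $A\cap\{g=0\}$ of~$A$ belongs to~$\ZZ$.
  By~\eqref{size} it equals~$A$ a.s., so $g[A]=0$ a.s.

  Conversely, let $g[A]=0$ a.s. The random variables~$r_n$ of
  Lemma~\ref{key} then tend to~$0$ a.s., and by their definition
  \[
    g[\Theta_tB]\le
    n\bigl(f_1[\Theta_tB]+\dots+f_n[\Theta_tB]\bigr)+r_n
  \]
  for all $n$, $t$ and $B\in\B$. So $g\in\I$ by~(N1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  (i) Let~$A$ be as in Proposition~\ref{zero}. Taking $g=d_C$
  in~\eqref{char} shows that a compact random set~$C$ attracts~$\B$ if
  and only if $A\subset C$ a.s. Hence~$A$ attracts~$\B$ and is a.s.\
  contained in every compact random set which does.

  Fix~$s$. By~\eqref{dual} we have
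  $(g\circ\Theta_s)[\Theta_tB]=g[\Theta_{t+s}B]\circ\vartheta_s$, so~(N2)
  says that $g\in\I$ if and only if $g\circ\Theta_s\in\I$.
  By~\eqref{char} and~\eqref{dual} this means that
  \[
    g[A]=0\ \text{ a.s.}\quad\Longleftrightarrow\quad
    g[\Theta_sA]=0\ \text{ a.s.}
  \]
  The choices $g=d_A$ and $g=d_{\Theta_sA}$ give $\Theta_sA=A$ a.s.
  Thus~$A$ is strictly invariant.

  (ii) Part~(i) applies to each subfamily $\B'\subset\B$. It gives a
  minimal attractor $A_{\B'}$, and $\B'\subset\B''$ implies
  $A_{\B'}\subset A_{\B''}$ a.s. Taking the union of a maximizing
  sequence, we obtain a countable~$\B_0$ which maximizes
  $\lambda(A_{\B'})$ among all countable $\B'\subset\B$. For each
  $B\in\B$, \eqref{size} then gives $A_{\B_0}=A_{\B_0\cup\{B\}}$ a.s. So
  $A_{\B_0}$ attracts all of~$\B$, and $A\subset A_{\B_0}\subset A$ a.s.
\end{proof}

\section{The minimal weak attractor}

\begin{thm}[{Crauel and Scheutzow~\cite[Theorem~23]{CS}}]
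  Let~$\varphi$ be an RDS and~$\B$ any family of subsets of
  $E\times\Omega$. Suppose that some random set~$K$ with a.s.\ compact
  sections weakly attracts~$\B$. Then:
  \begin{enumerate}[(i)]
  \item There is a weak attractor~$A$ for~$\B$ which is a.s.\ contained
    in every such set~$K$. In particular, $A$ is minimal.
  \item There is a countable family $\B_0\subset\B$ for which~$A$ is
    the minimal weak attractor as well.
  \end{enumerate}
\end{thm}

\begin{proof}
  Now call $(Y_t)$ null if $\P^*(Y_t>\eps)\to0$ as $t\to\infty$ for
  every $\eps>0$. Property~(N2) holds because~$\vartheta_s$
  preserves~$\P^*$. Under the hypotheses of~(N1),
  \[
    \P^*(Y_t>2\eps)\le
    \sum_{i=1}^n\P^*\bigl(Y^i_t>\eps/n^2\bigr)+\P(r_n>\eps),
  \]
  and~(N1) follows on letting first $t\to\infty$ and then $n\to\infty$.
  Section~\ref{pull} used the mode of convergence only through (N1),
  (N2) and the fact that changing a set on a null set does not affect
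  attraction. Its proofs therefore apply word for word.
\end{proof}

\begin{rems}
  (i) Completeness of~$E$ and the projection theorem enter only in
  Remark~\ref{version}. If~$K$ ranges over compact random sets, then
  both theorems hold on every separable metric space, and the proof
  above uses neither.

  (ii) There need not be a smallest attractor for forward attraction,
  that is, for almost sure convergence of
  $d(\varphi(t,\omega)B(\omega),A(\vartheta_t\omega))$ to~$0$,
  see~\cite[Section~5]{CS}. The step of our proof which breaks down
  is~(N1). The error term becomes $r_n(\vartheta_t\omega)$, and
  $\limsup_tr_n(\vartheta_t\omega)$ need not tend to~$0$ as
  $n\to\infty$.
\end{rems}

\end{document}
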